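\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{argmin}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relu}{ReLU}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\title{Sketching Bounds for Sparse Linear Regression\\ with Relaxed Output Sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how many rows an oblivious sketch $S$ needs if, from $SA$ and $Sb$, one must find an $s$-sparse $\tilde x\in\R^d$ whose cost $\norm{A\tilde x-b}_p$ is at most $1+\eps$ times that of the best $k$-sparse vector. For $p=2$ and $s=k$, Mai, Munteanu, Musco, Rao, Schwiegelshohn and Woodruff proved that the answer is $\Theta(k\log(d/k)/\eps^2)$. Their hard instance becomes trivial at $s=(1+3\eps)k$.

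We prove that the same lower bound holds up to $s=(2-c)k$, for every fixed $c>0$ and $d\ge 7k/c$. More generally, for the $\ell_2$ loss and $k\le s\le 2k$ the sketching dimension is
\[
\Theta\left(\frac{k\log(d/k)}{\eps}+\frac{(2k-s)\log(d/k)}{\eps^2}\right),
\]
and it does not decrease further beyond $s=2k$. For $k<s<2k$ the lower bound assumes $d/k\ge 6(k/(2k-s))^{1+\gamma}$ for a fixed $\gamma>0$, and the exponent cannot be lowered below $1$. We also obtain the optimal dependence on the failure probability.

For $1<p<2$ the same trade-off holds, up to an additive $O(k\log(1/\eps)/\eps)$ in the upper bound. For $p=1$ there is no trade-off: the answer is $\Theta(k\log(d/k)/\eps^2)$ even if the output may be dense. This last lower bound extends to minimizing the ReLU, hinge and logistic losses.
\end{abstract}

\tableofcontents

\section{Introduction}

In $k$-sparse regression the input is a matrix $A\in\R^{n\times d}$ and a vector $b\in\R^n$, and the task is to minimize $\norm{Ax-b}_p$ over the set $\Psi_k$ of vectors with at most $k$ non-zero entries. An \emph{oblivious sketch} is a random matrix $S\in\R^{m\times n}$ drawn independently of the input. Keeping only $SA$ and $Sb$ is useful for streamed or distributed data, and the basic problem is to find the smallest $m$ for which a good solution can still be recovered.

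Mai et al.\ \cite{MMMRSW} initiated the study of this problem. Their main theorem says that recovering a $k$-sparse $(1+\eps)$-approximation for $p=2$ takes $m=\Omega(k\log(d/k)/\eps^2)$ rows, and a Gaussian sketch attains this bound. Thus finding one good sparse vector costs as much as preserving the cost of all of them.

That theorem concerns outputs with no more non-zeros than the benchmark. In sparse recovery, the special case $A=I$, it is customary to allow some more. The argument of \cite{MMMRSW} does not survive this relaxation. The normalized squared cost of its hard instance is about $1+\norm{x}_2^2+(1-\eps\ip{x}{v})^2$ under the constraint $\sum_ix_i=\sqrt k$, where $v$ is a hidden non-negative unit vector. Spreading $x$ evenly over \emph{any} $s$ coordinates costs at most $2+k/s$. This beats the $k$-sparse optimum, about $3-2\eps$, once $s\ge(1+3\eps)k$. We are led to the following question.

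\begin{center}
\emph{How does the sketching dimension of sparse regression depend on\\ the number of non-zeros allowed in the output?}
\end{center}

Let $m_p=m_p(d,k,s,\eps,\delta)$ be the least $m$ with the following property. For every $n$ there are a distribution over $S\in\R^{m\times n}$ and a decoder which, for every $A$ and $b$, maps $(S,SA,Sb)$ to a vector $\tilde x\in\Psi_s$ such that
\[
\norm{A\tilde x-b}_p\le(1+\eps)\min_{x\in\Psi_k}\norm{Ax-b}_p
\]
with probability at least $1-\delta$. The decoder may be randomized and its running time is unrestricted. As in \cite{MMMRSW}, we count rows of real numbers.

We show that the coefficient of $1/\eps^2$ in $m_2$ decreases linearly in $s$ and vanishes at $s=2k$. For example, if $d\ge70k$, then allowing $1.9k$ non-zeros saves only a constant factor in the number of rows, while allowing $2k$ saves a factor $1/\eps$. The same behavior occurs for $1<p<2$, but not for $p=1$.

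\subsection{Related work}

The closest work is \cite{MMMRSW}, all of whose sparse regression bounds are for $s=k$. Besides the result above, it gives the same lower bound for the $\ell_p$ and ReLU losses, and an upper bound of $O(k\log(d/k)/\eps^2+k\log(k/\eps)/\eps^2)$ for $1\le p<2$ based on the median sketch \cite{Ind06,BIPRW}. For hinge-like losses its lower bound applies to embeddings only. A recent follow-up \cite{SCK26} treats distributed sketches for the LASSO. We know of no later improvement to the sparse regression bounds. For sparse recovery, Price and Woodruff \cite{PW11} showed that $k$-sparse outputs are more expensive than unrestricted ones.

In statistics it is well known that an estimator which must select from a non-convex class converges slowly, whereas a combination of two members can converge fast. See Audibert's star algorithm \cite{Aud07} and the later works \cite{GL11,DRZ12,LRS15,Men19,KRV22}. Our decoder is a midpoint version of the star algorithm, with the $Q$-aggregation objective of \cite{DRZ12} and a constraint on the support. The upper bound for $p=2$ and $s\ge2k$ should be seen as a translation of this known principle to sketching. Our contributions lie in the range $k<s<2k$ and in the losses with $p<2$.

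For unconstrained $\ell_p$ regression with $1<p<2$, data-dependent sampling needs only $\tilde O(d/\eps)$ rows \cite{MMWY22}. Li, Lin and Woodruff \cite{LLW23} use this in an interactive protocol that improves on the $\tilde O(d/\eps^2)$-row oblivious median sketch. They also prove a communication lower bound of order $d/\eps^2$ bits per server for $p=1$. Our $\ell_1$ instance is a smoothed variant of theirs.

Our main construction is related to locally dense codes \cite{DMS03}; a weak form of local density over the reals is used in \cite{BGLR25}. Its ingredients are classical: unique-neighbor parity checks \cite{SS96}, the long code \cite{BGS98}, distance amplification by sampling \cite{ABNNR}, and the use of one variable per local assignment \cite{ABSS97}.

\section{Our techniques and results}

Throughout, $d\ge2k$, $s\ge k$, $0<\eps\le1/200$ and $0<\delta\le1/3$. We write
\[
r=2k-s,\qquad \Lambda_j=j\log(d/k)+\log(1/\delta).
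\]
Subscripts on $O$, $\Omega$ and $\Theta$ list the parameters on which the hidden constants depend. We have not optimized these constants. Our main result follows from Theorems~\ref{thm:LB} and~\ref{thm:UB2} below.

\begin{theorem}\label{thm:main}
For every fixed $\gamma>0$,
\[
m_2=\begin{cases}
\Theta_\gamma(\Lambda_k/\eps+\Lambda_r/\eps^2)&\text{if $s=k$, or if $s<2k$ and $d/k\ge6(k/r)^{1+\gamma}$,}\\
\Theta(\Lambda_k/\eps+\Lambda_1/\eps^2)&\text{if $s<2k$ and $2(r-1)d\le k^2$,}\\
\Theta(\Lambda_k/\eps)&\text{if $s\ge2k$.}
\end{cases}
\]
\end{theorem}

The case $s=k$, $\delta=1/3$ is the bound of \cite{MMMRSW}. The second line shows that the exponent $1+\gamma$ in the first cannot be replaced by one below $1$. Every case left undetermined lies in the window $k/(2r)<d/k<6(k/r)^{1+\gamma}$, where $m_2$ is between the first two expressions. Table~\ref{tab} lists our results for all losses.

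\begin{table}[ht]
\centering\small
\caption{Bounds for $\delta=1/3$, with $\ell=\log(d/k)$. The first row assumes the first condition of Theorem~\ref{thm:main}.}\label{tab}
\begin{tabular}{|l|l|l|l|}
\hline
\bf Loss&\bf Output sparsity&\bf Bound&\bf Reference\\\hline\hline
$\ell_2$&$k\le s<2k$&$\Theta_\gamma(k\ell/\eps+(2k-s)\ell/\eps^2)$&Theorems~\ref{thm:LB}, \ref{thm:UB2}\\\hline
$\ell_2$&$s\ge2k$&$\Theta(k\ell/\eps)$&Theorems~\ref{thm:LB}, \ref{thm:UB2}\\\hline
$\ell_p$, $1<p<2$&$s=k$&$\Theta_p(k\ell/\eps^2)$&Theorems~\ref{thm:LB}, \ref{thm:embed}\\\hline
$\ell_p$, $1<p<2$&any&as for $\ell_2$, up to $+\,O_p(k\log(1/\eps)/\eps)$&Theorems~\ref{thm:LB}, \ref{thm:UBp}\\\hline
$\ell_1$&any&$\Theta(k\ell/\eps^2)$&Theorems~\ref{thm:LB1}, \ref{thm:embed}\\\hline
ReLU, hinge-like&any&$\Omega(k\ell/\eps^2)$&Corollary~\ref{cor:hinge}\\\hline
\end{tabular}
\end{table}

We now state the individual bounds and explain the ideas. Complete proofs are in the appendices.

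\subsection{Lower bounds}

\paragraph{Sparse $\ell_2$ and $\ell_p$ regression}

\begin{theorem}\label{thm:LB}
Let $1\le p\le2$ and $\gamma>0$.
\begin{enumerate}
\item[(a)] For every $s$, $m_p=\Omega(\Lambda_k/\eps)$.
\item[(b)] If $s<2k$, then $m_p=\Omega(\Lambda_1/\eps^2)$.
\item[(c)] If $s=k$, or if $s<2k$ and $d/k\ge6(k/r)^{1+\gamma}$, then $m_p=\Omega_\gamma(\Lambda_r/\eps^2)$.
\end{enumerate}
\end{theorem}

Part (c) is the main point. A bound of order $1/\eps^2$ arises when many well-separated candidates have almost equal cost and the decoder is forced to choose among them. Extra non-zeros normally let it avoid the choice by moving into their convex hull. We must rule this out for every real $s$-sparse vector, using only linear constraints.

To do so we build an affine subspace $V\subseteq\R^d$ and a linear map $Z:\R^d\to\R^D$ with $D$ of order $r\log(d/k)$. The $k$-sparse points of $V$ are mapped onto exponentially many sign vectors, and every $s$-sparse point of $V$ is mapped to a vector of \emph{odd integers}. No such vector is closer to the origin than a sign vector is. If we move the target from the origin by $\Theta(\eps)$ towards a hidden sign vector, the decoder has to find that direction.

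The subspace splits $x$ into $k$ blocks, each with sum $1$. An $s$-sparse point then has at least $r$ blocks with a single non-zero, which must equal $1$. A code over the reals spreads integrality from any $r$ blocks to all of $Zx$. We enforce $x\in V$ by heavy rows and multiply the instance by a Gaussian matrix, so that any sketch consists of independent samples. These last two devices come from \cite{MMMRSW}.

\paragraph{Sparse $\ell_1$ regression}
For $p=1$ additional non-zeros do not help.

\begin{theorem}\label{thm:LB1}
For every $s$, including $s=d$, we have $m_1=\Omega(k\log(d/k)/\eps^2)$.
\end{theorem}

This cannot be deduced from the Euclidean case, which is easier when $s\ge2k$. Instead we encode $\Theta(k\log(d/k))$ weakly biased median problems in one sparse problem. Uniform noise in $b$ keeps each median problem linear on $[-1,1]$ and limits each row of the sketch to $O(1)$ bits about the signs of $b$. A strong data processing argument, like the one used for correlation estimation in \cite{HLPS19}, shows that only an $O(\eps^2)$ fraction of these bits is useful.

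\paragraph{ReLU and hinge-like losses}
The doubling reduction of \cite{MMMRSW} now gives a bound for minimization, with no restriction on the output. It covers the ReLU, hinge and logistic losses.

\begin{corollary}\label{cor:hinge}
Theorem~\ref{thm:LB1} remains true for the loss $\sum_if((Ax-b)_i)$ whenever $f-\relu$ is bounded.
\end{corollary}

\subsection{Upper bounds}

\paragraph{Sparse $\ell_2$ regression}
Let $\Pi$ be the largest number of $k$-subsets of $[d]$ whose pairwise unions all have more than $s$ elements.

\begin{theorem}\label{thm:UB2}
If $s\ge2k$, then $m_2=O(\Lambda_k/\eps)$. If $s<2k$, then
\[
m_2=O\big(\Lambda_k/\eps+\log(\Pi/\delta)/\eps^2\big).
\]
In the latter case $\Pi\le(ed/k)^r$, and $\Pi\le2d/k$ whenever $2(r-1)d\le k^2$.
\end{theorem}

The sketch is Gaussian. With $\hat L(x)=\norm{SAx-Sb}_2^2$, the decoder computes
\begin{equation}\label{eq:decoder}
\hat x\in\argmin_{x\in\Psi_k}\hat L(x),\qquad
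x'\in\argmin_{\substack{x\in\Psi_k\\|\supp x\,\cup\,\supp\hat x|\le s}}\Big[\hat L(x)+2\hat L\Big(\frac{x+\hat x}2\Big)\Big],
\end{equation}
and returns $\tilde x=(\hat x+x')/2\in\Psi_s$. For the analysis we fix at most $\Pi$ \emph{anchors}, which depend on the input but not on $S$. Every $k$-sparse vector can be averaged, within the budget $s$, with an anchor that costs no more. Only the anchors need to be preserved to accuracy $\eps$. Accuracy $\sqrt\eps$ is enough elsewhere, because the sketching error grows linearly with the distance from an anchor while the gain from averaging grows quadratically.

\paragraph{Sparse $\ell_p$ regression}
For $p<2$ we use a matrix of independent standard symmetric $p$-stable entries \cite{Ind06}. Let $X$ be one such entry and $\phi(t)=\min\{|t|,1\}$. In place of the median we use the following $M$-estimator of scale:
\begin{equation}\label{eq:est}
E(w)=\inf\Big\{\tau>0:\ \frac1m\sum_{j=1}^m\phi(w_j/\tau)\le\E\phi(X)\Big\},\qquad w\in\R^m.
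\end{equation}
A VC dimension argument first removes the term $k\log(k/\eps)/\eps^2$ from the embedding bound of \cite{MMMRSW}, which makes that bound tight.

\begin{theorem}\label{thm:embed}
Let $1\le p<2$. A $p$-stable sketch with $O_p(\Lambda_k/\eps^2)$ rows satisfies, with probability at least $1-\delta$, $E(SAx-Sb)=(1\pm\eps)\norm{Ax-b}_p$ for all $x\in\Psi_k$. Hence $m_p=O_p(\Lambda_k/\eps^2)$ for every $s$.
\end{theorem}

For $p>1$ the estimator has a further property. The difference between its errors at two points is controlled by the gain from averaging those points, which is what the decoder \eqref{eq:decoder} needs.

\begin{theorem}\label{thm:UBp}
Let $1<p<2$. The bounds of Theorem~\ref{thm:UB2} hold for $m_p$, with constants depending on $p$ and an additional term $O_p(k\log(1/\eps)/\eps)$.
\end{theorem}

The additional term is absorbed when $\eps\ge(k/d)^{O(1)}$. There are also consequences for unconstrained regression with $d$ columns and $\delta=1/3$. Padding $A$ with $d$ zero columns and taking $k=d$ gives oblivious sketches with $O_p(d\log(1/\eps)/\eps)$ rows for $1<p<2$, and with $O(d/\eps^2)$ rows for $p=1$. The latter is optimal by Theorem~\ref{thm:LB1} with $k=\lfloor d/2\rfloor$.

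\section{Conclusion}

The $1/\eps^2$ cost of sketching sparse least squares persists well beyond $k$-sparse outputs and disappears at output sparsity $2k$. For the $\ell_1$ loss it never disappears. Two gaps in the $\ell_p$ trade-off remain: the window $k/(2r)<d/k<6(k/r)^{1+\gamma}$, and the factor $\log(1/\eps)$ in Theorem~\ref{thm:UBp}. Our decoders search over supports, as do those of \cite{MMMRSW}. It would be useful to know for which matrices $A$ the same trade-off can be reached in polynomial time.

\appendix

\section{Lower bounds for sparse regression}

The standard facts used in the proofs are stated in Appendix~\ref{app:basics}. A vector is \emph{odd} if all its entries are odd integers, and a \emph{sign vector} if all its entries are $\pm1$.

\subsection{Lower bounds for the \texorpdfstring{$\ell_p$}{lp} loss}

We prove Theorem~\ref{thm:LB} in three steps.
\begin{enumerate}
\item We construct affine subspaces in which sparsity forces integrality.
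\item We bound the number of rows needed to find a planted direction.
\item We show that every approximate solution over such a subspace reveals that direction.
\end{enumerate}

\begin{definition}
A \emph{gadget of dimension $D$} consists of an affine subspace $V\subseteq\R^d$, a linear map $Z:\R^d\to\R^D$ and a set $\Theta\subseteq\{\pm1\}^D$ with $|\Theta|\ge2^{D/2}$, such that $\Theta\subseteq Z(V\cap\Psi_k)$ and $Zx$ is odd for every $x\in V\cap\Psi_s$.
\end{definition}

We begin with a subspace in which oddness cannot fail on just a few coordinates.

\begin{lemma}\label{lem:base}
For every $D\ge1$ there is an affine subspace $W\subseteq\R^D$ containing at least $2^{D/2}$ sign vectors, such that every $z\in W$ is either odd or has more than $10^{-5}D$ entries that are not odd integers.
\end{lemma}

\begin{proof}
If $D<10^5$, take $W=\R^D$. Otherwise let $h=\lceil D/20\rceil$. Each $i\in[D]$ picks four elements of $[h]$ uniformly and independently. Let $\Gamma\in\mathbb Z^{h\times D}$ record in $\Gamma_{ji}$ how often $i$ picks $j$. For $1\le w\le10^{-5}D$, the probability that some $w$ columns pick at most $2w$ distinct rows is at most
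\[
\binom Dw\binom h{2w}\Big(\frac{2w}h\Big)^{4w}\le\Big(\frac{4e^3Dw}{h^2}\Big)^w\le\Big(\frac{1600e^3}{10^5}\Big)^w\le3^{-w}.
\]
These bounds sum to less than $1$, so we can fix $\Gamma$ for which none of the events occurs. When $4w$ picks hit more than $2w$ rows, some row is hit exactly once. Thus for every non-empty $T\subseteq[D]$ with $|T|\le10^{-5}D$, some row of $\Gamma$ restricted to $T$ consists of a single $1$ and zeros.

On $\{0,1\}^D$ the map $\Gamma$ takes non-negative integer values with sum at most $4D\le80h$. There are at most $\binom{81h}h\le(81e)^h\le2^{8h}\le2^{D/2}$ such values. The same count holds on $\{\pm1\}^D$. So there is a sign vector $z^0$ for which $W=z^0+\ker\Gamma$ contains at least $2^{D/2}$ sign vectors.

Let $z\in W$, and let $T$ index its entries that are not odd integers. These are exactly the non-integer entries of $u=(z-z^0)/2\in\ker\Gamma$. If $0<|T|\le10^{-5}D$, then the row found above has a non-integer inner product with $u$. This contradicts $\Gamma u=0$.
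\end{proof}

Next we raise the fraction $10^{-5}$ to almost $1/2$, at the price of a constant factor in length.

\begin{lemma}\label{lem:amplify}
For every $\kappa\in(0,1)$ there is an integer $R$ such that for every $D\ge1$ some affine subspace $W'\subseteq\R^D\times\R^{RD}$ has the following properties.
\begin{enumerate}
\item[(i)] For at least $2^{D/2}$ sign vectors $z$ there is a sign vector $v$ with $(z,v)\in W'$.
\item[(ii)] If $(z,v)\in W'$ and more than $(1+\kappa)RD/2$ entries of $v$ are $\pm1$, then $z$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\lceil2\cdot10^5/\kappa\rceil$, and draw tuples $T_1,\dots,T_D\in[D]^w$ uniformly and independently. The probability that some set of more than $10^{-5}D$ coordinates is avoided by at least $\kappa D$ tuples is at most $2^D2^D\exp(-10^{-5}w\kappa D)<1$. Fix tuples for which this does not happen.

Introduce real variables $\pi_{j,a}$ for $j\in[D]$ and $a\in\{\pm1\}^w$, and $v_{j,\mathcal A}$ for $j\in[D]$ and $\mathcal A\subseteq\{\pm1\}^w$. Thus $R=2^{2^w}$. Impose $z\in W$, with $W$ from Lemma~\ref{lem:base}, and
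\[
\sum_a\pi_{j,a}=1,\qquad\sum_a\pi_{j,a}a_l=z_{T_j(l)}\quad(l\in[w]),\qquad v_{j,\mathcal A}=2\sum_{a\in\mathcal A}\pi_{j,a}-1.
\]
Let $W'$ be the projection of the solution set to $(z,v)$. For a sign vector $z\in W$, let $\pi_j$ be the point mass at $(z_{T_j(l)})_{l\in[w]}$. This proves (i).

For (ii), suppose $z$ is not odd. Then at least $(1-\kappa)D$ tuples $T_j$ contain a coordinate at which $z$ is not an odd integer. For each such $j$ some $\pi_{j,a}$ is not an integer, since otherwise $z_{T_j(l)}\equiv\sum_a\pi_{j,a}=1\pmod2$ for all $l$. Pair each $\mathcal A\not\ni a$ with $\mathcal A\cup\{a\}$. The two corresponding entries of $v$ differ by $2\pi_{j,a}\notin2\mathbb Z$, so at most one of them is $\pm1$. The fraction of entries of $v$ equal to $\pm1$ is therefore at most $\kappa+(1-\kappa)/2$.
\end{proof}

Let $t=\lfloor\log_2(d/k)\rfloor\ge1$. Index $k2^t$ of the coordinates of $x\in\R^d$ as $x_{j,a}$, with $j\in[k]$ and $a\in\{\pm1\}^t$. The other coordinates will not be used. Define
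\[
M_j(x)=\sum_ax_{j,a}\,a\in\R^t,\qquad V_0=\Big\{x:\ \sum_ax_{j,a}=1\text{ for all }j\Big\}.
\]
We need two observations.
\begin{enumerate}
\item[(O1)] Every $k$-tuple of sign vectors in $\R^t$ equals $(M_1(x),\dots,M_k(x))$ for some $x\in V_0\cap\Psi_k$.
\item[(O2)] If $x\in V_0\cap\Psi_s$, then at least $r$ of the vectors $M_j(x)$ are sign vectors.
\end{enumerate}
For (O1), put a single $1$ in each block. For (O2), note that no block is zero. If $u$ blocks have exactly one non-zero, then $u+2(k-u)\le s$, so $u\ge r$. In each of these blocks the non-zero equals $1$.

\begin{lemma}\label{lem:gadget}
Let $s<2k$.
\begin{enumerate}
\item[(i)] There is a gadget with $D=t$ and $\Theta=\{\pm1\}^t$.
\item[(ii)] If $s=k$, there is a gadget with $D=kt$.
\item[(iii)] If $d/k\ge6(k/r)^{1+\gamma}$, then either $rt=O_\gamma(1)$ or there is a gadget with $D=\Omega_\gamma(rt)$.
\end{enumerate}
\end{lemma}

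\begin{proof}
For (i) take $V=V_0\cap\{M_1=\dots=M_k\}$ and $Z=M_1$. For (ii) take $V=V_0$ and $Z=(M_1,\dots,M_k)$. Both are gadgets by (O1) and (O2).

For (iii) we may decrease $\gamma$, so assume $e^{1+\gamma}\le3$. Then $2^t>d/(2k)\ge(ek/r)^{1+\gamma}$, and hence $\binom kr\le2^{rt/(1+\gamma)}$. Define $\kappa\in(0,1)$ and $c>0$ by
\[
\frac{1+\kappa}2=2^{-1/(1+\gamma/2)},\qquad c=\frac1{1+\gamma/2}-\frac1{1+\gamma}.
\]
Take $R$ from Lemma~\ref{lem:amplify}, and let $D$ be the largest integer with $K:=RD<crt$. If $D=0$, then $rt=O_\gamma(1)$. Otherwise $D\ge crt/(2R)$, and we let $W'$ be the subspace given by that lemma.

Draw indices $i(j,l)\in[K]$ for $j\in[k]$ and $l\in[t]$, uniformly and independently. The probability that the indices of some $r$ blocks all lie in a set of size at most $(1+\kappa)K/2$ is at most
\[
2^K\binom kr\Big(\frac{1+\kappa}2\Big)^{rt}\le2^{K-crt}<1.
\]
Fix indices for which every $r$ blocks together cover more than $(1+\kappa)K/2$ elements of $[K]$. Let $\mathcal V$ be the affine space of pairs $(x,z)$ such that $x\in V_0$ and, for some $v$,
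\[
(z,v)\in W',\qquad M_j(x)_l=v_{i(j,l)}\quad\text{for all }j,l.
\]
Let $V$ be its projection to $x$, and let $\Theta$ be the set of sign vectors in Lemma~\ref{lem:amplify}(i). By (O1), each $z\in\Theta$ has an $x\in\Psi_k$ with $(x,z)\in\mathcal V$. If $(x,z)\in\mathcal V$ and $x\in\Psi_s$, then (O2) and the choice of indices show that more than $(1+\kappa)K/2$ entries of $v$ are $\pm1$. So $z$ is odd.

It remains to write $z$ as $Zx$. The fiber of $\mathcal V\to V$ over a $k$-sparse point is an affine space of odd vectors, hence a single point. All fibers are translates of one another, so $z$ is an affine function of $x\in V$. Since $0\notin V$, this function extends to a linear map $Z$ on $\R^d$.
\end{proof}

The second step is a testing argument.

\begin{lemma}\label{lem:info}
Let $D\ge1$, $\beta>0$ and $\Theta\subseteq\{\pm1\}^D$ with $|\Theta|\ge2^{D/2}$. For fixed matrices $B,Z$ and a fixed vector $y$, put
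\[
L_\theta(x)=\norm{Bx-y}_2^2+\frac1D\norm{Zx-\beta\theta}_2^2+1.
\]
Suppose that for each $\theta\in\Theta$, every $x\in\Psi_s$ with $L_\theta(x)\le(1+7\eps)\min_{\Psi_k}L_\theta$ satisfies
\begin{equation}\label{eq:corr}
\ip{Zx}\theta>0.9\sqrt D\,\norm{Zx}_2.
\end{equation}
Then $\beta^2m_p\ge D/20-2$. If $\Theta=\{\pm1\}^D$, then $\beta^2m_p=\Omega(D+\log(1/\delta))$.
\end{lemma}

\begin{proof}
We have $L_\theta(x)=\norm{A_0x-b_\theta}_2^2$ for
\[
A_0=\begin{bmatrix}B\\Z/\sqrt D\\0\end{bmatrix},\qquad b_\theta=\begin{bmatrix}y\\\beta\theta/\sqrt D\\1\end{bmatrix}.
\]
Run an $m$-row scheme on $(GA_0,Gb_\theta)$, where $G$ is a standard Gaussian matrix with $n$ rows. The number of columns of $G$ does not depend on $n$. By the uniform law of large numbers on the unit sphere, for large $n$ there is $c_n>0$ such that $\norm{Gu}_p=(1\pm\eps)c_n\norm u_2$ for all $u$, with probability at least $1-\delta/4$. Since $(1+\eps)^4/(1-\eps)^2\le1+7\eps$, the output satisfies \eqref{eq:corr} with probability at least $1-\delta'$, where $\delta'=5\delta/4\le5/12$.

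Let $P_\theta$ be the law of the output, defined also for $\theta=0$. Condition on $S$. We may replace its rows by an orthonormal basis of their span, since the original sketch can be computed from the new one. Then $SG$ has at most $m$ independent standard Gaussian rows. Split such a row as $(g_1,g_2,g_3)$ according to the blocks of $A_0$. The corresponding row of the sketch is a function, not depending on $\theta$, of
\[
\big(g_1,\ g_2,\ \beta\ip{g_2}\theta/\sqrt D+g_3\big).
\]
Given $g_1$ and $g_2$, the last entry is a Gaussian of variance $1$. The chain rule and data processing give
\[
\KL(P_\theta\,\|\,P_{\theta'})\le m\beta^2\norm{\theta-\theta'}_2^2/(2D).
\]

Let $\theta$ be uniform on $\Theta$. For a fixed $x$, Hoeffding's inequality shows that at most $2^De^{-0.405D}$ sign vectors satisfy \eqref{eq:corr}. So if the output is drawn from $P_0$ independently of $\theta$, then \eqref{eq:corr} has probability at most $2^{D/2}e^{-0.405D}\le e^{-D/20}$. If the output is drawn from $P_\theta$, the probability is at least $1/2$. Fact~\ref{fact:kl} yields $m\beta^2/2\ge D/40-\ln2$, which proves the first claim.

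If $\theta$ and $-\theta$ both belong to $\Theta$, their events \eqref{eq:corr} are disjoint. Hence $2m\beta^2\ge\kl(1-\delta',\delta')=\Omega(\log(1/\delta))$. Combining the two bounds proves the second claim.
\end{proof}

We can now carry out the third step.

\begin{proof}[Proof of Theorem~\ref{thm:LB}]
For (a), take $B=0$, $y=0$, $Z=(M_1,\dots,M_k)$, $D=kt$, $\Theta=\{\pm1\}^D$ and $\beta=10\sqrt\eps$. By (O1) and scaling, $\min_{\Psi_k}L_\theta=1$. Write $\rho=\norm{Zx}_2/\sqrt D$. If $x$ violates \eqref{eq:corr}, then
\begin{equation}\label{eq:quad}
L_\theta(x)-1\ge\rho^2-1.8\beta\rho+\beta^2.
\end{equation}
The right side is at least $0.19\beta^2=19\eps$. So Lemma~\ref{lem:info} applies and proves (a).

For (b) and (c), take any gadget $(V,Z,\Theta)$ and $\beta=100\eps\le1/2$. Write $V=\{x:Bx=y\}$. We claim that after multiplying $B$ and $y$ by a large enough scalar,
\begin{equation}\label{eq:soft}
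x\in\Psi_s\ \text{ and }\ \norm{Bx-y}_2^2\le2\qquad\Longrightarrow\qquad\rho\ge1-\eps.
\end{equation}
To see this, fix a set $U$ of $s$ coordinates and consider vectors supported in $U$. If none of them lies in $V$, then $\norm{Bx-y}_2$ is bounded away from zero on them, and scaling makes the premise false. Otherwise each of them is within distance $\norm{B_U^+}_2\norm{Bx-y}_2$ of a point $x^0\in V$ supported in $U$. Here $B_U^+$ is the pseudoinverse of the submatrix with columns $U$, and its norm tends to zero under scaling. The vector $Zx^0$ is odd, so $\norm{Zx^0}_2\ge\sqrt D$. There are finitely many sets $U$, and \eqref{eq:soft} follows.

Since $\theta\in Z(V\cap\Psi_k)$, we have $\min_{\Psi_k}L_\theta\le1+(1-\beta)^2\le2$. Let $x\in\Psi_s$ satisfy $L_\theta(x)\le(1+7\eps)\min_{\Psi_k}L_\theta$. Then
\[
L_\theta(x)-1\le(1-\beta)^2+14\eps\le2,
\]
so $\rho\ge1-\eps$ by \eqref{eq:soft}. The right side of \eqref{eq:quad} is increasing for such $\rho$. If $x$ violated \eqref{eq:corr}, we would get
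\[
L_\theta(x)-1\ge1-2\eps-1.8\beta+\beta^2=(1-\beta)^2+18\eps,
\]
a contradiction. So Lemma~\ref{lem:info} applies to every gadget.

The gadget of Lemma~\ref{lem:gadget}(i) gives (b). Parts (ii) and (iii) of that lemma give $\eps^2m_p\ge\Omega_\gamma(rt)-O_\gamma(1)$. Together with (b), this proves (c).
\end{proof}

\subsection{Lower bounds for the \texorpdfstring{$\ell_1$}{l1}, ReLU and hinge-like losses}

\begin{proof}[Proof of Theorem~\ref{thm:LB1}]
The argument works for all $\eps\le1/50$. Let $Z=(M_1,\dots,M_k)$, $D=kt$ and $\beta=10\eps$. The instance has $n=ND$ rows, indexed by $(i,l)\in[D]\times[N]$. Draw independently a uniform $\theta\in\{\pm1\}^D$, uniform signs $\tau_{il}$, signs $\xi_{il}$ with mean $\beta$, and $w_{il}$ uniform on $[-1/2,1/2]$. Set
\[
b_{il}=\tfrac32\tau_{il}+w_{il},\qquad g_{il}=\theta_i\tau_{il}\xi_{il},\qquad(Ax)_{il}=g_{il}(Zx)_i.
\]

\emph{An approximate solution is correlated with $\theta$.}
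Let $\Xi_i=\sum_l\xi_{il}$, and let $\mathcal G$ be the event that $|\Xi_i-\beta N|\le\beta N/10$ for all $i$. Choose $N$ so large that $\mathcal G$ has probability at least $14/15$. For $x\in\R^d$, let $z$ be $Zx$ with its entries clipped to $[-2,2]$. We have $g_{il}b_{il}=\theta_i\xi_{il}|b_{il}|$ and $|b_{il}|\in[1,2]$. Therefore
\begin{equation}\label{eq:l1}
\norm{Ax-b}_1\ge\sum_{i,l}\big|z_i-\theta_i\xi_{il}|b_{il}|\big|\ge\norm b_1-\sum_iz_i\theta_i\Xi_i.
\end{equation}
Equality holds when $Zx=\theta$, and by (O1) this happens for some $x\in\Psi_k$. On $\mathcal G$, a $(1+\eps)$-approximate solution thus has
\[
\sum_iz_i\theta_i\Xi_i\ge\sum_i\Xi_i-2\eps n\ge0.7\beta n.
\]
The left side is at most $\beta N\ip z\theta+0.2\beta n$. Hence the vector $z$ obtained from the output satisfies $\ip z\theta\ge D/2$ with probability at least $2/3-1/15=3/5$. If $z$ were independent of $\theta$, this probability would be at most $\min\{1/2,e^{-D/32}\}$, by symmetry and Hoeffding's inequality. Fact~\ref{fact:kl} gives
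\begin{equation}\label{eq:need}
I(\theta;z)\ge\max\{\kl(3/5,1/2),\ 3D/160-\ln2\}=\Omega(D).
\end{equation}

\emph{The sketch carries little information.}
The matrix $S$ is independent of the instance. Condition on it, assume as before that its rows are orthonormal, and let $Y=Sb$. The entries of $b$ are independent with variance $7/3$. The Gaussian maximum entropy bound and Fact~\ref{fact:zf} give
\[
I(\tau;Y)=h(Sb)-h(Sw)\le\frac m2\ln\frac{14\pi e}3\le2m.
\]
Let $\sigma$ be the entrywise product of $\tau$ and $\xi$. The matrix $SA$ is a function of $g$, and $(\sigma,Y)$ is independent of $\theta$. So
\[
I(\theta;z)\le I(\theta;g,Y)=H(g\mid Y)-H(g\mid Y,\theta)\le n\ln2-H(\sigma\mid Y).
\]
A sign with mean $a$ has entropy $\ln2-\sum_{j\ge1}a^{2j}/(2j(2j-1))$. Replacing $a$ by $\beta a$ multiplies the sum by at most $\beta^2$. Number the rows $1,\dots,n$. Conditioning reduces entropy, so
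\[
H(\sigma_j\mid\sigma_{<j},Y)\ge H(\sigma_j\mid\tau_{<j},\xi_{<j},Y)=H(\sigma_j\mid\tau_{<j},Y).
\]
The chain rule now yields
\[
n\ln2-H(\sigma\mid Y)\le\beta^2\sum_{j=1}^n\big(\ln2-H(\tau_j\mid\tau_{<j},Y)\big)=\beta^2I(\tau;Y)\le2\beta^2m.
\]
Comparing with \eqref{eq:need} gives $m=\Omega(D/\eps^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hinge}]
Suppose $|f-\relu|\le a$ with $a>0$, and let $\lambda=4a/\eps$. Take the preceding instance for accuracy $4\eps$, so that $\beta\le1/5$. On $\mathcal G$, inequality \eqref{eq:l1} gives $\norm{Ax-b}_1\ge n-2.2\beta n\ge n/2$ for every $x$.

Stack $\lambda[A,b]$ on top of $-\lambda[A,b]$. The $f$-loss of the stacked instance differs from $\lambda\norm{Ax-b}_1$ by at most $2na\le\eps\lambda\norm{Ax-b}_1$. On $\mathcal G$, a $(1+\eps)$-approximation for $f$ is therefore a $(1+4\eps)$-approximation for $\ell_1$. An $m$-row sketch of the stacked instance is an $m$-row sketch of $[A,b]$, so the preceding proof applies.
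\end{proof}

\section{Upper bounds for sparse regression}

\subsection{Anchors and the decoder}

Fix $\alpha\ge1$ and let $L(x)=\norm{Ax-b}_p^\alpha$, which is convex. For each $k$-subset $U\subseteq[d]$, let $x_U$ minimize $L$ among vectors supported in $U$. Go through these sets in non-decreasing order of $L(x_U)$, and keep $U$ if $|U\cup U'|>s$ for every $U'$ kept earlier. The \emph{anchors} are the vectors $x_U$ of the kept sets. The first anchor, $x^*$, minimizes $L$ over $\Psi_k$.

\begin{lemma}\label{lem:anchor}
For every $x\in\Psi_k$ there is an anchor $y$ with $L(y)\le L(x)$ and $|\supp x\cup\supp y|\le s$. If $s\ge2k$, then $x^*$ is the only anchor. If $s<2k$, there are at most $\Pi$ anchors, and $\Pi$ obeys the bounds in Theorem~\ref{thm:UB2}.
\end{lemma}

\begin{proof}
Take a $k$-set $U\supseteq\supp x$. Either $U$ is kept, or an earlier kept set $U'$ has $|U\cup U'|\le s$. This gives $y$. The claims on the number of anchors are immediate from the construction.

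Now let $s<2k$, and consider $\Pi$ sets of size $k$ whose pairwise unions exceed $s$. Their pairwise intersections have size at most $r-1$. No $r$-set lies in two of them, so $\Pi\le\binom dr/\binom kr\le(ed/k)^r$. For the other bound we use Johnson's argument. By Cauchy--Schwarz,
\[
(\Pi k)^2/d\le\sum_{U,U'}|U\cap U'|\le\Pi k+\Pi^2(r-1).
\]
If $r-1\le k^2/(2d)$, this gives $\Pi\le2d/k$.
\end{proof}

Define the gain from averaging by
\[
J(x,y)=\tfrac12L(x)+\tfrac12L(y)-L\big(\tfrac{x+y}2\big)\ge0.
\]
It satisfies
\begin{equation}\label{eq:half}
J\big(x,\tfrac{x+y}2\big)\le J(x,y).
\end{equation}
Indeed, for $f(\lambda)=L((1-\lambda)x+\lambda y)$ this inequality reads $f(1/2)\le\frac23f(1/4)+\frac13f(1)$, which holds by convexity.

The next lemma is deterministic and serves for all $1<p\le2$.

\begin{lemma}\label{lem:decoder}
Let $\hat L:\Psi_{2k}\to\R$ and $\Delta=L-\hat L$. Suppose that
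\begin{enumerate}
\item[(H1)] $L/2\le\hat L\le2L$ on $\Psi_{2k}$;
\item[(H2)] $|\Delta(x)-\Delta(y)|\le J(x,y)/4+\eps\max\{L(x),L(y)\}$ for all $x,y\in\Psi_{2k}$;
\item[(H3)] $\Delta(y)-\Delta(x^*)\le\eps L(y)$ for every anchor $y$.
\end{enumerate}
If $\hat x$ and $x'$ are as in \eqref{eq:decoder}, then $\tilde x=(\hat x+x')/2$ satisfies $L(\tilde x)\le(1+46\eps)L(x^*)$.
\end{lemma}

\begin{proof}
Let $L^*=L(x^*)$, and let $y$ be the anchor that Lemma~\ref{lem:anchor} gives for $\hat x$. By (H1), $\hat L(\hat x)\le2L^*$ and $L(y)\le L(\hat x)\le4L^*$. The vector $\hat x$ is feasible in the second minimization, so $\hat L(x')\le3\hat L(\hat x)$ and $L(x')\le12L^*$. By convexity, $L\le12L^*$ at every point used below. So we may apply (H2) with additive term $\omega=12\eps L^*$.

Define $\hat J$ from $\hat L$ in the way $J$ is defined from $L$. For $x\in\{x',y\}$ and $\bar x=(\hat x+x)/2$, (H2) and \eqref{eq:half} give
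\begin{equation}\label{eq:Jhat}
\hat J(\hat x,x)=J(\hat x,x)-\frac{\Delta(\hat x)-\Delta(\bar x)}2-\frac{\Delta(x)-\Delta(\bar x)}2\ge\frac34J(\hat x,x)-\omega.
\end{equation}
Write $J_1=J(\hat x,x')$ and $J_2=J(\hat x,y)$. Since $L(y)\le L(\hat x)$,
\begin{equation}\label{eq:anchorcost}
\hat L(y)-\hat L(\hat x)\le\Delta(\hat x)-\Delta(y)\le J_2/4+\omega.
\end{equation}
Up to scaling and an additive constant, the second objective in \eqref{eq:decoder} is
\[
Q(x)=\hat L\big(\tfrac{\hat x+x}2\big)+\tfrac12\hat J(\hat x,x)=\tfrac12\hat L(\hat x)+\tfrac12\hat L(x)-\tfrac12\hat J(\hat x,x).
\]
The anchor $y$ is feasible, so $Q(x')\le Q(y)$. Use the first expression for $Q(x')$ and the second for $Q(y)$. By \eqref{eq:Jhat} and \eqref{eq:anchorcost},
\[
\hat L(\tilde x)+\tfrac38J_1-\tfrac12\omega\le\hat L(\hat x)-\tfrac14J_2+\omega.
\]
Applying (H2) to the pairs $(\tilde x,\hat x)$ and $(\hat x,y)$, and using \eqref{eq:half}, we also get
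\[
\Delta(\tilde x)\le\Delta(y)+\tfrac14J_1+\tfrac14J_2+2\omega.
\]
Add the last two inequalities and use $\hat L(\hat x)\le\hat L(x^*)=L^*-\Delta(x^*)$. With (H3), this gives
\[
L(\tilde x)\le L^*+\Delta(y)-\Delta(x^*)+\tfrac72\omega\le(1+4\eps+42\eps)L^*.\qedhere
\]
\end{proof}

Condition (H3) is automatic when $s\ge2k$. Otherwise it holds if $|\Delta(y)|\le\eps L(y)/2$ for each of the at most $\Pi$ anchors, because $L(x^*)\le L(y)$.

Let $\mathcal S$ be the family of subspaces of $\R^n$ spanned by $b$ and the columns of $A$ indexed by a union of four $k$-sets. It has at most $(ed/k)^{4k}$ members, each of dimension at most $4k+1$. For $x,y\in\Psi_{2k}$, the residuals $Ax-b$ and $Ay-b$ lie in a common member of $\mathcal S$.

\subsection{Upper bound for the \texorpdfstring{$\ell_2$}{l2} loss}

\begin{proof}[Proof of Theorem~\ref{thm:UB2}]
Let $\alpha=2$, let $S$ have independent $N(0,1/m)$ entries, and let $\hat L(x)=\norm{SAx-Sb}_2^2$. Put $\eta=\sqrt\eps/4$. By a union bound, $O(\Lambda_k/\eps)$ rows suffice for the conclusion of Fact~\ref{fact:ose} to hold on every member of $\mathcal S$, with probability at least $1-\delta/2$. This implies (H1).

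For $u=Ax-b$ and $v=Ay-b$ we have $J(x,y)=\norm{u-v}_2^2/4$. With $L_{\max}=\max\{L(x),L(y)\}$,
\begin{align*}
|\Delta(x)-\Delta(y)|&=|\ip{u-v}{u+v}-\ip{S(u-v)}{S(u+v)}|\\
&\le4\eta\sqrt{J(x,y)L_{\max}}\le J(x,y)/4+16\eta^2L_{\max}.
\end{align*}
This is (H2).

If $s<2k$, apply Fact~\ref{fact:ose} with accuracy $\eps/2$ to the line spanned by the residual of each anchor. These lines do not depend on $S$. So $O(\log(\Pi/\delta)/\eps^2)$ rows give (H3) with probability at least $1-\delta/2$. The theorem follows from Lemmas~\ref{lem:anchor} and~\ref{lem:decoder} after rescaling $\eps$.
\end{proof}

\subsection{Upper bounds for the \texorpdfstring{$\ell_p$}{lp} loss}

In this subsection constants may depend on $p$. Let $P$ be the law of one row of the $p$-stable matrix $S$, and let $P_m$ be the empirical distribution of its rows. For $u\in\R^n$ put $\phi_u(\zeta)=\phi(\ip\zeta u)$. By stability, $\ip\zeta u$ has the law of $\norm u_pX$ when $\zeta\sim P$. Hence $P\phi_u=F(\norm u_p)$, where $F(a)=\E\phi(aX)$. With $c_0=\E[|X|\mathbf 1_{|X|<1/2}]>0$, we have
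\begin{equation}\label{eq:slope}
F(a')-F(a)\ge c_0(a'-a)\qquad(0\le a\le a'\le2).
\end{equation}

\begin{lemma}\label{lem:scale}
Let $u\ne0$, and suppose $|(P_m-P)\phi_{\lambda u}|\le\eta\le c_0/2$ for all $\lambda>0$. Then $E(Su)=\norm u_p/a$, where $|a-1|\le\eta/c_0$ and $a$ is the unique positive solution of $P_m\phi_{au/\norm u_p}=F(1)$.
\end{lemma}

\begin{proof}
The function $a\mapsto P_m\phi_{au/\norm u_p}$ is continuous, concave and non-decreasing on $[0,\infty)$, and it is within $\eta$ of $F$. By \eqref{eq:slope} it is below $F(1)$ for $a<1-\eta/c_0$ and above $F(1)$ for $a>1+\eta/c_0$. So it equals $F(1)$ at exactly one point. The claim follows from \eqref{eq:est}.
\end{proof}

We apply Fact~\ref{fact:vc} to classes of the form $\{\phi_u-\phi_v:u,v\in\mathcal E\}$ and to their subclasses, where $\mathcal E$ is a subspace of dimension $h\ge1$. The subgraph of $\phi_u$ is
\[
\{(\zeta,\lambda):\lambda<1\}\cap\big(\{\lambda<\ip\zeta u\}\cup\{\lambda<-\ip\zeta u\}\big).
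\]
The two halfspaces depend only on $\lambda$ and the projection of $\zeta$ to $\mathcal E$. So the subgraphs have VC dimension $O(h)$. By \cite[Theorem 2.6.7]{VW96}, the class $\{\phi_u:u\in\mathcal E\}$ has covering numbers at most $(e/\rho)^{O(h)}$ at radius $\rho\le1$, in the $L_2$ norm of every probability measure. The same then holds for the class of differences. Thus Fact~\ref{fact:vc} applies with $V=O(h)$. The classes are pointwise measurable because $\phi_u(\zeta)$ is continuous in $u$. They contain each $\phi_u$, since $\phi_0=0$.

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
Use Fact~\ref{fact:vc} with $\sigma=1$, followed by Lemma~\ref{lem:scale}. For a fixed subspace of dimension $h$, we find that
\begin{equation}\label{eq:subspace}
m=O\big((h+\log(1/\delta'))/\eps^2\big)
\end{equation}
rows give $E(Su)=(1\pm\eps)\norm u_p$ on the whole subspace, with probability at least $1-\delta'$. A union bound over $\mathcal S$ proves the embedding claim. To bound $m_p$, return any $x\in\Psi_k$ whose estimated cost is within a factor $1+\eps$ of the infimum, and rescale $\eps$.
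\end{proof}

From now on let $1<p<2$ and $\alpha=(1+p)/2$, so that $\alpha>1$ and $\E|X|^\alpha<\infty$. We regard $L$, $J$ and $\Delta$ as functions of the residuals. Thus $L(u)=\norm u_p^\alpha$, and we take $\hat L(u)=E(Su)^\alpha$. The next lemma uses the classical embedding of $\ell_p$ into $L_\alpha$ by stable variables.

\begin{lemma}\label{lem:var}
For all $u,v\in\R^n$ we have $P(\phi_u-\phi_v)^2\le CJ(u,v)$. If $\norm v_p\le\norm u_p=1$, then also $(1-\norm v_p)^2\le CJ(u,v)$.
\end{lemma}

\begin{proof}
Let $a,a'$ be real numbers with $M=|a|\ge|a'|$ and $M>0$. The function $|\cdot|^\alpha$ is strongly convex on $[-M,M]$ with parameter $\alpha(\alpha-1)M^{\alpha-2}$. Therefore
\begin{equation}\label{eq:scalar}
j(a,a'):=\frac{|a|^\alpha+|a'|^\alpha}2-\Big|\frac{a+a'}2\Big|^\alpha\ge\frac{\alpha(\alpha-1)}8(a-a')^2M^{\alpha-2}.
\end{equation}
We also have $|\phi(a)-\phi(a')|\le|a-a'|/\max\{1,M\}$. This is clear unless $|a'|<1<M$, and in that case $1-|a'|\le(M-|a'|)/M$. Since $\max\{1,M\}^{-2}\le M^{\alpha-2}$, it follows that $(\phi(a)-\phi(a'))^2\le Cj(a,a')$. Apply this to $\ip\zeta u$ and $\ip\zeta v$ and take expectations. By stability, the mean of $j$ is $\E|X|^\alpha\cdot J(u,v)$. This proves the first claim.

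For the second, the triangle inequality gives $J(u,v)\ge j(1,\norm v_p)$, and we apply \eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:UBp}]
Let $\eta=c\sqrt\eps$ for a small constant $c$. For each $\mathcal E\in\mathcal S$ and each power of two $\sigma\in(\eta/2,1]$, apply Fact~\ref{fact:vc} to
\[
\{\phi_u-\phi_v:\ u,v\in\mathcal E,\ \norm{\phi_u-\phi_v}_{L_2(P)}\le\sigma\}.
\]
With $O((\Lambda_k+k\log(1/\eps))/\eps)$ rows, a union bound shows that with probability at least $1-\delta/2$ every such class has deviation at most $(\eta\sigma+\eta^2)/2$. Choosing the smallest admissible $\sigma$ for each function gives
\begin{equation}\label{eq:local}
|(P_m-P)(\phi_u-\phi_v)|\le\eta\norm{\phi_u-\phi_v}_{L_2(P)}+\eta^2\qquad(u,v\in\mathcal E\in\mathcal S).
\end{equation}
Assume this event.

Taking $v=0$ shows that Lemma~\ref{lem:scale} applies, with $2\eta$ in place of $\eta$, to every non-zero $u\in\mathcal E$. Hence $\hat L=(1\pm C\eta)L$ on $\mathcal E$, which gives (H1). The root in that lemma is unique and stays in a compact interval, so it depends continuously on $u\ne0$. Thus $\hat L$ is continuous and coercive on $\mathcal E$, and the minima in \eqref{eq:decoder} are attained.

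We turn to (H2). By symmetry and homogeneity, assume $\norm u_p=1$ and $\nu=\norm v_p\le1$. Write $J=J(u,v)$. We claim that
\begin{equation}\label{eq:claim}
|\Delta(u)-\Delta(v)|\le C(\eta\sqrt J+\eta^2).
\end{equation}
If $v=0$, then $J=1/2-2^{-\alpha}$ is a positive constant and the claim follows from $|\Delta(u)|\le C\eta$. Otherwise write $E(Su)=1/a$ and $E(Sv)=\nu/a'$, where $a,a'=1\pm C\eta$ lie in $[1/2,3/2]$. By Lemma~\ref{lem:scale}, $P_m\phi_{au}=P_m\phi_{a'v/\nu}$. So \eqref{eq:slope} and \eqref{eq:local} give
\begin{equation}\label{eq:aa}
c_0|a-a'|\le|F(a)-F(a')|\le\eta\norm{\phi_{au}-\phi_{a'v/\nu}}_{L_2(P)}+\eta^2.
\end{equation}
Concavity of $\phi$ on $[0,\infty)$ implies $|\phi_{\lambda v}-\phi_{\lambda'v}|\le1-\lambda/\lambda'$ pointwise for $0<\lambda\le\lambda'$. Pass from $au$ to $av$, then to $a'v$, and then to $a'v/\nu$. By Lemma~\ref{lem:var},
\[
\norm{\phi_{au}-\phi_{a'v/\nu}}_{L_2(P)}\le C\sqrt J+2|a-a'|+(1-\nu)\le C'\sqrt J+2|a-a'|.
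\]
Since $2\eta\le c_0/2$, substituting this into \eqref{eq:aa} yields $|a-a'|\le C(\eta\sqrt J+\eta^2)$. Now $\Delta(u)=1-a^{-\alpha}$ and $\Delta(v)=\nu^\alpha(1-(a')^{-\alpha})$. Therefore
\[
|\Delta(u)-\Delta(v)|\le|a^{-\alpha}-(a')^{-\alpha}|+(1-\nu^\alpha)\,|1-(a')^{-\alpha}|\le C|a-a'|+C\eta(1-\nu).
\]
One more use of Lemma~\ref{lem:var} proves \eqref{eq:claim}. Its right side is at most $J/4+C'\eta^2\le J/4+\eps$ when $c$ is small enough. This is (H2).

If $s<2k$, apply \eqref{eq:subspace} to the lines spanned by the residuals of the anchors. With $O(\log(\Pi/\delta)/\eps^2)$ rows, (H3) holds with probability at least $1-\delta/2$. Lemma~\ref{lem:decoder} and a rescaling of $\eps$ finish the proof.
\end{proof}

\section{Information theoretic and probabilistic basics}\label{app:basics}

Entropy $H$, differential entropy $h$, mutual information $I$ and divergence $\KL$ are measured in nats. We write $\kl(a,b)$ for the divergence between Bernoulli distributions with means $a$ and $b$.

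\begin{fact}[Data processing]\label{fact:kl}
If an event has probability at least $a$ under $P$ and at most $b$ under $Q$, then $\KL(P\|Q)\ge a\ln(1/b)-\ln2$. If moreover $a\ge b$, then $\KL(P\|Q)\ge\kl(a,b)$.
\end{fact}

\begin{fact}[\cite{ZF93}]\label{fact:zf}
If $w\in\R^n$ has independent entries, each of differential entropy $h_0$, and $S\in\R^{m\times n}$ has orthonormal rows, then $h(Sw)\ge mh_0$. In particular, $h(Sw)\ge0$ for entries uniform on $[-1/2,1/2]$.
\end{fact}

\begin{fact}[Gaussian subspace embedding; see \cite{Woo14}]\label{fact:ose}
Let $\mathcal E\subseteq\R^n$ be a fixed subspace of dimension $h$, and let $0<\eta<1$. If $S$ has independent $N(0,1/m)$ entries and $m\ge C(h+\log(1/\delta))/\eta^2$, then with probability at least $1-\delta$ we have $|\ip{Su}{Sv}-\ip uv|\le\eta\norm u_2\norm v_2$ for all $u,v\in\mathcal E$.
\end{fact}

The last fact combines the maximal inequality of \cite[Corollary 5.1]{CCK14} with Talagrand's concentration inequality in the form of \cite{Bou02}.

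\begin{fact}\label{fact:vc}
Let $\mathcal F$ be a pointwise measurable class of functions with values in $[-1,1]$, and let $V\ge1$. Suppose that for every probability measure $Q$ and every $0<\rho\le1$, the class can be covered by $(e/\rho)^V$ balls of radius $\rho$ in $L_2(Q)$. Suppose also that $Pf^2\le\sigma^2\le1$ for all $f\in\mathcal F$. Then, with probability at least $1-\delta$, the empirical distribution $P_m$ of $m$ independent samples from $P$ satisfies
\[
\sup_{f\in\mathcal F}|(P_m-P)f|\le C\Big(\sigma\sqrt{\frac\Lambda m}+\frac\Lambda m\Big),\qquad\Lambda=V\log\frac e\sigma+\log\frac1\delta,
\]
where $C$ is an absolute constant.
\end{fact}

\end{document}
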